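\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\growth}{\mathsf{growth}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Log}{\mathsf{Log}}

\title{The Growth Exponent of Distance Automata\\ is Rational and Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest value of a distance automaton on words of length at most $m$ grows as $\Theta(m^\alpha)$ for a computable rational $\alpha\in[0,1]$, and that every such rational occurs. This completes the classification of growth rates begun by Simon. The proof replaces an arbitrary word by a nested power of bounded size, losing only a constant factor in every weight. It also describes, up to constant factors, the joint range of any finite family of min-plus and max-plus automata with nonnegative weights.
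\end{abstract}

\section{Introduction}
A nondeterministic automaton may accept one word cheaply and another only at great expense. \emph{Distance automata}~\cite{Has82} record this difference. Each transition carries a weight in $\N$, a run costs the sum of its weights, and the value of a word is the cost of its cheapest accepting run. They are the min-plus weighted automata with nonnegative weights.

Exact questions about these automata, such as equivalence, are undecidable~\cite{Kro94}, so much of their theory concerns orders of magnitude. Its central result is Hashiguchi's theorem that \emph{limitedness} is decidable: one can tell whether the values of all accepted words are bounded~\cite{Has82}. When they are not, the next question is how fast they grow with the length $m$ of the word.

For example, a small distance automaton computes
\[
f(a^{n_1}b\,a^{n_2}b\cdots a^{n_k}b)=\min\{k,n_1,\ldots,n_k\}.
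\]
It either counts the $b$'s or guesses one block and counts its $a$'s. The shortest word of value $N$ is $(a^Nb)^N$, so the growth is $\Theta(\sqrt m)$. Now let a third letter split the input into parts, and take the smaller of two numbers: the sum of $f$ over the parts, and the length of the shortest part. With $k$ equal parts we reach about $\min\{\sqrt{mk},m/k\}$, and the best choice of $k$ gives $m^{2/3}$.

Simon~\cite{Sim88,Sim90a} studied these growth rates in order to measure the \emph{nondeterministic complexity} of a finite automaton, that is, the number of guesses needed to accept a word. He showed that $\Theta(m^{1/p})$ occurs for every integer $p\ge1$; see also~\cite{GKW90,GLW92}. The work on limitedness shows that unbounded growth is always $\Omega(m^{1/p})$ for some $p$~\cite{Has90,Sim94}. Two questions remain: \emph{which growth rates are possible, and can the rate of a given automaton be computed?} To our knowledge both have stayed open. In particular, rates such as $\sqrt{m\log m}$, or $m^\alpha$ with $\alpha$ irrational, had not been excluded.

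\paragraph*{Contribution and Paper Organization}
We answer both questions. The growth is always $\Theta(m^\alpha)$ with $\alpha$ rational, and $\alpha$ can be computed in exponential space. Every rational in $[0,1]$ occurs, already as the nondeterministic complexity of a finite automaton.

We derive this from a more general theorem. For any finite family of min-plus and max-plus automata over $\N$, the vectors of logarithms of their values form, up to bounded error, a computable finite union of rational polyhedral cones. It follows that big-O comparisons between arbitrary sums, products and rational powers of such functions are decidable.

Our method adapts the \emph{cactus} technique with which Almagor, Arbel and Sheinvald decided determinizability of min-plus automata~\cite{AAS}. They fold long words into nested pumpable cycles, and they bound the nesting by counting cheap runs that stay apart from one another. In their work a cactus stands for arbitrarily many repetitions. Here we keep the numbers of repetitions as parameters and show that the folding can be done with a constant-factor loss. We borrow the idea, but none of their theorems.

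Section~\ref{sec:results} states the results, Section~\ref{sec:outline} outlines the proof, and Section~\ref{sec:discussion} discusses what remains open. The full proof starts in Section~\ref{sec:prelim}.

\paragraph*{Related Work}
The closest earlier result is due to Colcombet, Daviaud and Zuleger~\cite{CDZ14}. For a \emph{max-plus} automaton, they show that the longest word of value at most $N$, if there is one, has length $\Theta(N^\beta)$ for a computable rational $\beta$. Working up to constant factors, and reducing nested powers to linear arithmetic on their exponents, are ideas from that paper. Its result does not transfer to distance automata. In a max-plus automaton one run certifies a large value, whereas in a distance automaton all runs must be expensive at once.

The big-O problem is decidable for two distance automata, by Colcombet and Daviaud~\cite{CD13}, and for two max-plus automata, by Daviaud, Purser and Tcheng~\cite{DPT25}. Our theorem implies the decidability of both problems, of limitedness, and of the problem in~\cite{CDZ14}, although not the complexity bounds known for them. It also covers the growth of a min-plus function relative to a max-plus function.

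Nested powers have served as witnesses of unboundedness since~\cite{Leu88,Has90,Sim94}. A quantitative version of the cactus technique, aimed at the complexity of determinization, appears in~\cite{AASb}. Our induction on rank is modelled on an argument of Shitov~\cite{Shi18} and of Izhakian and Merlet~\cite{IM18}, who use the fact that high powers of a singular tropical matrix factor through a smaller dimension. Lemma~\ref{lem:drop} is an approximate version of this fact for products of different matrices.

\section{Automata, Growth and Cacti}
\label{sec:results}
\paragraph{Automata}
A \emph{min-plus representation} of dimension $n$ over a finite alphabet $\Sigma$ is a morphism $\mu$ from $\Sigma^*$ to the $n\times n$ matrices over the semiring $(\N\cup\{\infty\},\min,+)$. A \emph{distance automaton}, or \emph{min-plus automaton}, consists of such a $\mu$ and of sets $I,F$ of initial and final states. It computes
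\[
f(w)=\min\{\mu(w)(p,q)\mid p\in I,\ q\in F\}.
\]
\emph{Max-plus} representations and automata are defined in the same way over $(\N\cup\{-\infty\},\max,+)$. A word is \emph{accepted} if its value is finite. Initial and final weights would change values by a bounded amount, so we omit them.

The growth of a distance automaton $\cA$ computing $f$ is
\[
\growth_\cA(m)=1+\max\{f(w)\mid w\text{ is accepted and }|w|\le m\},
\]
where an empty maximum counts as $0$.

\begin{theorem}[Growth]
\label{thm:growth}
For every distance automaton $\cA$ there is a rational $\alpha\in[0,1]$ such that $\growth_\cA(m)=\Theta(m^\alpha)$. It can be computed from $\cA$ in exponential space. Every rational in $[0,1]$ arises in this way.
\end{theorem}

For functions $f_1,\ldots,f_d$ computed by min-plus or max-plus automata, and a word $w$ accepted by all of them, put
\[
\Log(w)=\bigl(\log(1+f_1(w)),\ldots,\log(1+f_d(w))\bigr).
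\]
Logarithms are binary. A \emph{rational cone} is the set of nonnegative real combinations of finitely many rational vectors.

\begin{theorem}[Joint Range]
\label{thm:range}
Given $d$ automata, each min-plus or max-plus, one can compute a finite union $P\subseteq\R_{\ge0}^d$ of rational cones with the following property. For some constant $c$, every vector $\Log(w)$ is within distance $c$ of $P$, and every point of $P$ is within distance $c$ of some $\Log(w)$.
\end{theorem}

\paragraph{Cacti}
A \emph{cactus} is a term built from letters by concatenation and by powers $t^k$ with $k\ge1$. Its \emph{size} is the number of letter occurrences in the term. Thus $(a^{100}b)^{50}$ has size $2$. We write $\size w$ for the least size of a cactus that unfolds to $w$, and set $\size\epsilon=0$.

For $C\ge1$ and $x,y\in[0,\infty]\cup\{-\infty\}$, we write $x\approx_Cy$ if $x\le Cy$ and $y\le Cx$. Each of $0$, $\infty$ and $-\infty$ is related only to itself. Matrices are compared entry by entry. Both theorems above rest on the following one.

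\begin{theorem}[Compression]
\label{thm:compress}
Let $\mu$ be a min-plus representation and $\eta$ a max-plus representation over $\Sigma$, both of dimension at most $n$, and let $w\in\Sigma^*$.
\begin{enumerate}
\item There is $w'\in\Sigma^*$ with $\size{w'}\le K$ and $\mu(w')\approx_K\mu(w)$, where $K=2^{\poly(n)}$.
\item With $K=2^{2^{\poly(n)}}$ instead, one can also require $\eta(w')\approx_K\eta(w)$.
\end{enumerate}
\end{theorem}
The bound $K$ depends on $n$ alone, and not on the alphabet or the weights. This lets us treat whole words as letters during the proof.

\section{Outline of the Proof}
\label{sec:outline}
Replacing each of many factors by a $C$-approximation costs a factor $C$ only once. Losses accumulate only when replacements are nested, so the task is to bound the nesting.

\paragraph{The induction}
Suppose that the matrix of each letter factors through dimension $r$. A word then defines a layered graph with $r$ nodes in each layer. We call the word \emph{separated} if this graph has $r$ disjoint optimal paths, and if moving around any cycle of these paths costs much more than staying on them.

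We cut an arbitrary word into shortest pieces that are not separated. Each piece is a separated word followed by one letter. In a product of sufficiently many pieces, some node of the layered graph can be deleted at a constant-factor loss (Section~\ref{sec:drop}). Groups of pieces therefore behave like letters that factor through dimension $r-1$, and induction applies to them. It remains to compress separated words.

\paragraph{Separated words (Section~\ref{sec:separated})}
Here a cheap path has no reason to switch between the $r$ optimal paths more than $r-1$ times. We place checkpoints along each of them, at a spacing proportional to the value that we want to preserve. A large value is then certified by two facts. First, every path with few switches either takes a heavy edge or passes two checkpoints without switching. This is a regular property of the word. Second, consecutive checkpoints are far apart. Section~\ref{sec:walks} shows how to compress a word while keeping both kinds of fact.

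\paragraph{From cacti to cones (Section~\ref{sec:cones})}
Cacti of bounded size have finitely many shapes. On each shape, the logarithm of a value is a piecewise linear function of the logarithms of the exponents, up to bounded error. The images of these functions form the set $P$, and the growth exponent is found by linear programming.

\section{Discussion}
\label{sec:discussion}
The restriction to nonnegative weights is necessary. With weights in $\mathbb Z$, it is undecidable whether a min-plus automaton is bounded from above~\cite{ABK22}.

We do not determine the exact complexity of computing $\alpha$. The case $\alpha=0$ is limitedness, which is PSPACE-complete (see~\cite{Kir05}), while our algorithm uses exponential space. We also leave open whether Theorem~\ref{thm:growth} extends to automata with several counters and resets, such as the nested distance desert automata of~\cite{Kir05}.

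\section{Preliminaries}
\label{sec:prelim}
\paragraph{A Reading Guide}
Sections~\ref{sec:walks} to~\ref{sec:minplus} prove compression for min-plus representations and use no outside results. Section~\ref{sec:maxplus} adds max-plus representations, using Simon's factorization forests; it is not needed for Theorem~\ref{thm:growth}. Sections~\ref{sec:cones} and~\ref{sec:final} draw the consequences. The automata realizing all rational exponents are in Appendix~\ref{apx:all}.

\medskip
We write $[n]=\{1,\ldots,n\}$. Each occurrence of $\poly(n)$ denotes a fixed polynomial that can be read off the proof. We use the next two observations without further mention.

\begin{observation}
If $A\approx_CB$ and $B\approx_{C'}E$, then $A\approx_{CC'}E$. If $A_t\approx_CB_t$ for all $t\in[m]$, then $A_1\cdots A_m\approx_CB_1\cdots B_m$ in either semiring.
\end{observation}
For the second claim, note that the two weights of any fixed path are related by $\approx_C$, whatever $m$ is.

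\begin{observation}
We have $\size{uv}\le\size u+\size v$ and $\size{u^k}\le\size u$. If $\varphi$ is a morphism between free monoids, then $\size{\varphi(w)}\le\size w\cdot\max_a\size{\varphi(a)}$.
\end{observation}

\section{A Toolbox for Walks}
\label{sec:walks}
Fix a directed multigraph with $N$ vertices, together with $d\ge1$ \emph{counters} $x_1,\ldots,x_d$. A counter assigns a nonnegative real to each edge and extends additively to walks. We view a walk as a word over the set of edges.

\subsection{Preserving Counters}
The first lemma uses the cycle decomposition familiar from Parikh's theorem~\cite{Par66}. For each counter, we keep only the cycle that increases it most efficiently.

\begin{lemma}
\label{lem:flat}
For every walk $w$ there is a walk $w'$ with the same endpoints, made of edges of $w$, such that $\size{w'}\le N^2+dN$ and
\[
x_k(w)\le x_k(w')\le(1+2d^2)\,x_k(w)\qquad\text{for all }k\in[d].
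\]
\end{lemma}
\begin{proof}
A counter that vanishes on $w$ vanishes on all its edges and can be ignored. Scale the others so that $x_k(w)=1$, and let $s$ be their sum.

Cut $w$ at the first visit to each vertex. From each of the at most $N$ pieces, erase simple cycles until a simple path remains. The resulting walk $w_0$ has fewer than $N^2$ edges, has the endpoints of $w$, and visits all vertices of $w$.

Let $y_k$ be the sum of $x_k$ over the erased cycles, so that $x_k(w_0)+y_k=1$. The sum of $s$ over these cycles is at most $d$. Hence, if $y_k>0$, some erased cycle $\gamma_k$ satisfies $s(\gamma_k)>0$ and $x_k(\gamma_k)\ge s(\gamma_k)y_k/d$. For $e_k=\lceil d/s(\gamma_k)\rceil$ we get
\[
x_k(\gamma_k^{e_k})\ge y_k\qquad\text{and}\qquad s(\gamma_k^{e_k})\le d+s(\gamma_k)\le2d.
\]
Insert each $\gamma_k^{e_k}$ into $w_0$ at a visit to its base vertex. The result $w'$ satisfies $1\le x_k(w')\le1+2d^2$. The size bound holds because each $\gamma_k$ has at most $N$ edges.
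\end{proof}

\subsection{Keeping Checkpoints Apart}
Now let each edge also carry a set of \emph{marks} from $[d]$. Given $k$, cut a walk $u$ immediately after every edge marked $k$. Let $\head_k(u)$ and $\tail_k(u)$ be the values of $x_k$ on the first piece and on the last, possibly empty, piece. If the mark $k$ does not occur, both equal $x_k(u)$. The remaining pieces are the \emph{inner $k$-pieces}. Let $\gap_k(u)$ be the least value of $x_k$ on an inner $k$-piece, or $\infty$ if there is none.

\begin{lemma}[Checkpoints]
\label{lem:check}
For every walk $w$ there is a walk $w'$ with the same endpoints such that $\size{w'}\le(2^dN)^{O(d)}$ and, for all $k\in[d]$,
\[
x_k(w')\le(1+2d^2)^{d+1}x_k(w)\qquad\text{and}\qquad\gap_k(w')\ge2^{-d}\gap_k(w).
\]
\end{lemma}
\begin{proof}
Call $u'$ a \emph{$j$-substitute} for $u$ if it is made of edges of $u$, has the same endpoints and the same set of occurring marks, and satisfies for all $k$
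\begin{gather*}
x_k(u)\le x_k(u')\le(1+2d^2)^{j+1}x_k(u),\qquad\gap_k(u')\ge2^{-j}\gap_k(u),\\
\head_k(u')\ge\head_k(u),\qquad\tail_k(u')\ge\tail_k(u).
\end{gather*}
If $u_i'$ is a $j$-substitute for $u_i$ for every $i$, then $u_1'\cdots u_m'$ is a $j$-substitute for the walk $u_1\cdots u_m$. Indeed, an inner $k$-piece of the former is either an inner $k$-piece of one factor, or consists of the last piece of a factor, some whole factors without the mark $k$, and the first piece of a later factor. In the second case the corresponding parts of $u_1\cdots u_m$ form an inner $k$-piece of no greater value. Heads and tails are handled in the same way.

Let $R=(2^dN)^2+d2^dN$, and define $S_0=R$ and $S_j=(R+3)(S_{j-1}+1)$. We show by induction on $j\le d$ that a walk $w$ with at most $j$ different marks has a $j$-substitute $w'$ with $\size{w'}\le S_j$. The case $j=d$ gives the lemma. Walks without marks are covered by Lemma~\ref{lem:flat}, so assume that the set $D$ of marks in $w$ is nonempty.

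\paragraph{Step 1: compress the factors.}
Write $w=b_1\cdots b_mz$, where each $b_i$ is the shortest prefix of the remaining walk that contains all marks of $D$, and $z$ misses some mark of $D$. Each $b_i$ without its last edge also misses a mark of $D$. By induction there are $(j-1)$-substitutes $b_i'$ and $z'$ with $\size{b_i'},\size{z'}\le S_{j-1}+1$. Then $w_1=b_1'\cdots b_m'z'$ is a $(j-1)$-substitute for $w$. If $m\le2$ we are done, so assume $m\ge3$.

\paragraph{Step 2: compress the sequence of factors.}
For $k\in D$ let $g_k=\gap_k(w_1)$, and for $i<m$ let
\[
T_i=\{k\in D\mid\tail_k(b_i')\ge g_k/2\}.
\]
Since $\tail_k(b_i')+\head_k(b_{i+1}')\ge g_k$, every $k\in D\setminus T_i$ satisfies $\head_k(b_{i+1}')\ge g_k/2$.

Form a new graph whose vertices are pairs of an old vertex and a subset of $D$. For $1<i<m$, if $b_i'$ leads from $p$ to $q$, regard it as a single edge from $(p,T_{i-1})$ to $(q,T_i)$, with counter values $x_k(b_i')$. Apply Lemma~\ref{lem:flat} to the walk $b_2'\cdots b_{m-1}'$ in this graph, expand the result to a walk $v$ in the old graph, and put $w'=b_1'vb_m'z'$. Then $\size{w'}\le S_j$ and $x_k(w_1)\le x_k(w')\le(1+2d^2)x_k(w_1)$ for all $k$. This settles all requirements for $k\notin D$.

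Let $k\in D$. The head and tail of $w'$ are those of $w_1$. Whenever $b_i'$ is followed by $b_l'$ in $w'$, we have $T_i=T_{l-1}$. So either $\tail_k(b_i')\ge g_k/2$ or $\head_k(b_l')\ge g_k/2$. Every $b_i'$ contains the mark $k$, so an inner $k$-piece of $w'$ either straddles one such pair or is an inner $k$-piece of $w_1$. Hence $\gap_k(w')\ge g_k/2\ge2^{-j}\gap_k(w)$.
\end{proof}

We will apply the lemma to the transition graph of a deterministic automaton, with counters and marks attached to letters. If $w$ is accepted, then so is $w'$.

\section{Separated Words}
\label{sec:separated}
A min-plus representation $\mu$ of dimension $n$ is \emph{$r$-factored} if each letter $a$ comes with a factorization $\mu(a)=U_aV_a$, where $U_a$ is an $n\times r$ matrix and $V_a$ is an $r\times n$ matrix over $\N\cup\{\infty\}$. For $r=0$ this means that all entries of $\mu(a)$ are $\infty$. Throughout this section, $\mu$ is $r$-factored and $1\le r\le n$.

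\subsection{Layer Graphs and Separation}
Let $w=a_1\cdots a_m$ be nonempty. Its \emph{layer graph} has the nodes $(t,i)$ for $t\in[m]$ and $i\in[r]$. We call $t$ the \emph{layer} and $i$ the \emph{index} of the node. Layers $t$ and $t+1$ meet at \emph{junction} $t$, where the edge from $(t,i)$ to $(t+1,j)$ has weight $Y_t(i,j)$, for $Y_t=V_{a_t}U_{a_{t+1}}$. The matrix $\nu(w)=Y_1\cdots Y_{m-1}$ lists the distances from the first layer to the last, and
\begin{equation}
\label{eq:munu}
\mu(w)=U_{a_1}\,\nu(w)\,V_{a_m}.
\end{equation}
An edge that changes the index is a \emph{switch}, and a path without switches is \emph{horizontal}. The maximal horizontal subpaths of a path are its \emph{stays}.

An \emph{index cycle} is a cyclic sequence $\gamma=(i_1,\ldots,i_\ell)$ of $\ell\ge2$ distinct indices. For an $r\times r$ matrix $Z$, put $Z[\gamma]=Z(i_1,i_2)+\cdots+Z(i_\ell,i_1)$.

\begin{definition}[Separation]
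A matrix $Z$ is \emph{diagonally separated} if its diagonal entries are finite and
\[
Z[\gamma]>3\sum_{i\in\gamma}Z(i,i)\qquad\text{for every index cycle }\gamma.
\]
A nonempty word $w$ is \emph{separated} if $\nu(w)$ is diagonally separated after some permutation of its columns.
\end{definition}
Separation of a word does not depend on how the nodes of each layer are numbered. A single letter is separated, since its matrix $\nu$ is the min-plus identity.

\begin{lemma}
\label{lem:tracks}
Let $w$ be separated. The nodes in each layer can be renumbered so that $\nu(w)$ is diagonally separated and the horizontal path at each index $i$ has weight $\nu(w)(i,i)$. Moreover, every nonempty factor of $w$ is separated.
\end{lemma}
\begin{proof}
Renumber the last layer so that $T=\nu(w)$ is diagonally separated, and choose an optimal path from index $i$ to index $i$ for each $i$. If the paths for $i\ne j$ met, exchanging their suffixes would give $T(i,j)+T(j,i)\le T(i,i)+T(j,j)$, contrary to separation. So the paths are disjoint, and we can renumber the layers to make them horizontal.

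Let $Z=\nu(v)$ for a nonempty factor $v$. Let $b_i$ and $e_i$ be the weights of the $i$-th horizontal path before the first layer of $v$ and after its last layer. Then $T(i,j)\le b_i+Z(i,j)+e_j$, with equality for $i=j$. For every index cycle $\gamma$ it follows that
\[
Z[\gamma]\ge T[\gamma]-\sum_{i\in\gamma}(b_i+e_i)>3\sum_{i\in\gamma}Z(i,i).\qedhere
\]
\end{proof}

\subsection{Compressing a Separated Word}
To keep distances from increasing, we record the optimal paths and make sure that their fragments still fit together. To keep distances from decreasing, we use checkpoints. Rearranging letters creates new junctions, so we first group the letters into blocks whose inner junctions carry a fixed share of the weight.

\begin{lemma}[Separated Words Compress]
\label{lem:sep}
There is $K=2^{\poly(n)}$ such that every separated word $w$ has a word $w'$ with $\size{w'}\le K$ and $\mu(w')\approx_K\mu(w)$.
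\end{lemma}
\begin{proof}
Treat the positions of $w$ as distinct letters; we identify them again at the end. We may then assume the numbering of Lemma~\ref{lem:tracks}, because permuting the columns of $U_a$ together with the rows of $V_a$ does not change $\mu(a)$. We may also assume $|w|\ge2$. Put
\[
T_{pq}=\nu(w)(p,q),\qquad\tau_{pq}=\frac{T_{pq}}{34r^2},\qquad S(i,j)=\min_tY_t(i,j).
\]
A path with a single switch shows that $T_{ij}\le T_{ii}+S(i,j)+T_{jj}$. Summing along an index cycle $\gamma$ and using separation, we get
\begin{equation}
\label{eq:switch}
S[\gamma]>\sum_{i\in\gamma}T_{ii}.
\end{equation}

\paragraph{Step 1: blocks.}
Divide the junctions into consecutive \emph{windows} of $r+1$ junctions, leaving at most $r$ junctions at the end. In each window, select for each $i$ a junction that maximizes $Y_t(i,i)$. Some junction of the window is not selected, and we declare one such junction a \emph{cut}. The cuts divide $w$ into \emph{blocks}, each with at most $2r$ inner junctions. From now on we view $w$ as a word over the alphabet of its blocks. The layer graph of a sequence of blocks is that of their concatenation.

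\paragraph{Step 2: counters and marks.}
For a block $B$, let $x_i(B)$ be the sum of $Y_t(i,i)$ over its inner junctions. For each triple $(p,q,i)$ with $0<T_{pq}<\infty$, we introduce a counter equal to $x_i$ and place its marks greedily. Going from left to right, we mark a block when the sum of $x_i$ over the blocks after the previous mark, the current block included, reaches $\tau_{pq}$. Then $\gap_{(p,q,i)}(w)\ge\tau_{pq}$, and $x_i$ sums to less than $\tau_{pq}$ on any stretch of consecutive blocks without this mark.

For each pair $(p,q)$ with $T_{pq}<\infty$, fix an optimal path $\pi_{pq}$ from $p$ to $q$, horizontal if $p=q$. The weight of each of its edges is a minimum of sums $V_a(i,s)+U_b(s,j)$ over states $s\in[n]$. Fix a minimizing state for each edge. The states fixed at the cuts give every block an \emph{entry} and an \emph{exit} for $(p,q)$. The first block gets the special entry $\triangleright$, and the last block gets the special exit $\triangleleft$. Let $y_{pq}(B)$ be the sum of the entries of $U_a$ and $V_a$ used by $\pi_{pq}$, over all letters $a$ of $B$. This is a counter without marks, and $y_{pq}(w)=T_{pq}$.

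In total there are $d\le r^3+r^2$ counters.

\paragraph{Step 3: a regular language containing $w$.}
Let $\theta\in[0,\infty]$. An edge from index $i$ at a letter $a$ to index $j$ at the next letter $b$ is \emph{$\theta$-open} if $V_a(i,s)<\theta$ and $U_b(s,j)<\theta$ for some state $s$. An edge of weight less than $\theta$ is $\theta$-open, and a $\theta$-open edge has weight less than $2\theta$.

A stay \emph{covers} a block if it visits all layers of that block. For $T_{pq}>0$, a \emph{$(p,q)$-shortcut} is a path from index $p$ in the first layer to index $q$ in the last layer such that
\begin{itemize}
\item it has at most $r-1$ switches,
\item all its edges are $\tau_{pq}$-open, and
\item each stay at an index $i$ covers at most one block marked $(p,q,i)$.
\end{itemize}
Let $\mathcal L$ be the set of nonempty sequences of blocks with the following properties.
\begin{enumerate}
\item[(L1)] For each $(p,q)$ with $T_{pq}<\infty$, the first entry is $\triangleright$, the last exit is $\triangleleft$, and every other exit equals the next entry.
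\item[(L2)] For $i\ne j$, no switch from $i$ to $j$ is $S(i,j)/2$-open.
\item[(L3)] There is no $(p,q)$-shortcut for any $(p,q)$ with $T_{pq}>0$.
\end{enumerate}

We claim that $w\in\mathcal L$. Properties (L1) and (L2) hold by construction. Suppose that $w$ has a $(p,q)$-shortcut. Its weight is finite, so $T_{pq}<\infty$. Write $\tau=\tau_{pq}$ and consider one of its stays, at index $i$.

The stay meets at most two blocks that it does not cover, and it covers at most one block marked $(p,q,i)$. These blocks contribute at most $6r$ inner junctions, each of weight less than $2\tau$. The other covered blocks form at most two stretches without the mark. So the junctions of the stay that are not cuts have total weight $X<(12r+2)\tau$.

If the window of a cut lies entirely within the stay, then the cut weighs no more than the junction selected for $i$ in that window. Such cuts therefore weigh at most $X$ together. The stay has at most two further cuts, each of weight less than $2\tau$. Its total weight is thus less than $(24r+8)\tau$. There are at most $r$ stays and $r-1$ switches, so the shortcut weighs less than
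\[
r(24r+10)\tau\le34r^2\tau=T_{pq}.
\]
This contradicts the definition of $T_{pq}$ and proves the claim.

Next, $\mathcal L$ has a deterministic automaton with $2^{\poly(n)}$ states. Property (L1) is checked by at most $r^2$ deterministic automata with $n+3$ states each. A violation of (L2) or (L3) is detected by a nondeterministic automaton with $\poly(n)$ states, which we determinize and complement. For (L3), this automaton guesses a shortcut block by block. Between two blocks it stores $(p,q)$, the current index, a state $s$ witnessing that the next edge is open, the number of switches so far, and the number of marked blocks covered by the current stay. For (L2) it needs only $i$, $j$ and $s$.

\paragraph{Step 4: compression, and the upper bound.}
Lemma~\ref{lem:check} gives $w'\in\mathcal L$ with
\begin{equation}
\label{eq:new}
y_{pq}(w')\le C\,T_{pq}\qquad\text{and}\qquad\gap_{(p,q,i)}(w')\ge2^{-d}\tau_{pq}
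\end{equation}
for all the counters of Step 2, where $C=(1+2d^2)^{d+1}$. Blocks have at most $2r+1$ letters, so $\size{w'}\le2^{\poly(n)}$ also over the original letters.

By (L1), the word $w'$ has the same first and last block as $w$. If $T_{pq}<\infty$, the fragments of $\pi_{pq}$ in the blocks of $w'$ form a path from $p$ to $q$. Since exits and entries agree, its weight is at most $y_{pq}(w')$. Hence $\nu(w')(p,q)\le C\,T_{pq}$. Taking $p=q=i$, we also see that the horizontal path at index $i$ in $w'$ weighs at most $C\,T_{ii}$.

\paragraph{Step 5: the lower bound.}
Let $T_{pq}>0$, and let $\pi$ be a path from $p$ to $q$ in $w'$ of finite weight $W$. We straighten $\pi$ as follows. Starting with $i=p$, replace the part of $\pi$ up to its last visit to index $i$ by a horizontal path. If anything remains, it begins with a switch and never returns to $i$. Keep that switch and repeat from the index it reaches. The result $\pi'$ has at most $r-1$ switches.

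If a replaced part was not already horizontal, then its switches form a closed walk through $i$ on the set of indices. This walk contains an index cycle $\gamma$ through $i$. By (L2), each switch from $j$ to $j'$ weighs at least $S(j,j')/2$. So \eqref{eq:switch} gives $W\ge S[\gamma]/2>T_{ii}/2$, and the replacement adds at most $C\,T_{ii}\le2CW$. Thus $\pi'$ weighs at most $(1+2rC)W$.

Suppose that $\pi'$ weighs less than $2^{-d}\tau_{pq}$. Then all its edges are $\tau_{pq}$-open. A stay at $i$ pays $x_i(B)$ for each block $B$ that it covers. If it covered two blocks marked $(p,q,i)$, it would cover an inner piece for this mark, contrary to \eqref{eq:new}. So $\pi'$ is a shortcut, which (L3) forbids. We conclude that $(1+2rC)W\ge2^{-d}\tau_{pq}$. In particular, there is no path of finite weight when $T_{pq}=\infty$.

Steps 4 and 5 show that $\nu(w')\approx_K\nu(w)$ for some $K=2^{\poly(n)}$. The first and last letters are unchanged, so \eqref{eq:munu} gives $\mu(w')\approx_K\mu(w)$.
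\end{proof}

\section{Every Word is Close to a Small Cactus}
\subsection{Without Separation, the Rank Drops}
\label{sec:drop}
If no node of a layer graph can be spared, then many layers are filled by the same $r$ optimal paths. Between two such layers, a factor that is not separated offers a cheap cycle of switches. The most expensive path on that cycle can afford a detour around it, and so one of its nodes was not needed.

\begin{lemma}[Rank Drop]
\label{lem:drop}
Let $\mu$ be $r$-factored with $r\ge1$, and put $H=r\cdot r!$ and $L=Hr^{2r}+1$. Let $w=v_1\cdots v_L$, where each $v_j$ is nonempty and not separated. Then $\mu(w)\approx_{4r}UV$ for some $n\times(r-1)$ matrix $U$ and $(r-1)\times n$ matrix $V$.
\end{lemma}
\begin{proof}
Call a node of the layer graph of $w$ \emph{essential} for $(p,q)$ if $\nu(w)(p,q)$ is finite and every path from $p$ to $q$ of weight at most $4r\,\nu(w)(p,q)$ visits this node.

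Suppose that some node $(t,i)$ is essential for no pair. Delete column $i$ of $Y_1\cdots Y_{t-1}$ and row $i$ of $Y_t\cdots Y_{|w|-1}$. The product of the resulting matrices lists the distances along paths that avoid $(t,i)$, so it is $\approx_{4r}\nu(w)$. With \eqref{eq:munu}, this gives the required factorization.

Assume now, towards a contradiction, that every node is essential for some pair. For each layer, choose a map $[r]\to[r]^2$ that sends each index to a pair for which its node is essential. There are $r^{2r}$ such maps. So among the first layers of $v_1,\ldots,v_L$ there are $H+1$ layers $t_0<\cdots<t_H$ with the same map $i\mapsto(p_i,q_i)$.

Let $\pi_i$ be an optimal path from $p_i$ to $q_i$, of weight $T_i<\infty$. It visits $(t_h,i)$ for every $h$. Let $Z_h$ be the matrix of distances from layer $t_{h-1}$ to layer $t_h$. Then
\begin{equation}
\label{eq:budget}
\sum_{h=1}^HZ_h(i,i)\le T_i.
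\end{equation}
The factor of $w$ between these two layers contains some $v_j$, so it is not separated by Lemma~\ref{lem:tracks}. The diagonal of $Z_h$ is finite. Hence there is an index cycle $\gamma_h$ with
\[
Z_h[\gamma_h]\le3\sum_{i\in\gamma_h}Z_h(i,i).
\]
For $r=1$ this is already a contradiction. Otherwise, there are fewer than $r!$ index cycles, so some $\gamma=(i_1,\ldots,i_\ell)$ equals $\gamma_h$ for $\ell$ values $h_1<\cdots<h_\ell$. Rotate $\gamma$ so that $T_{i_1}$ is the largest of $T_{i_1},\ldots,T_{i_\ell}$, and put $i_{\ell+1}=i_1$.

Build a path from $p_{i_1}$ to $q_{i_1}$ that starts along $\pi_{i_1}$. For $s=1,\ldots,\ell$, it leaves $\pi_{i_s}$ at layer $t_{h_s-1}$, moves to the node $(t_{h_s},i_{s+1})$ at cost $Z_{h_s}(i_s,i_{s+1})$, and continues along $\pi_{i_{s+1}}$. By \eqref{eq:budget}, its weight is at most
\[
\sum_{i\in\gamma}T_i+\sum_{s=1}^\ell Z_{h_s}[\gamma]\le4\sum_{i\in\gamma}T_i\le4r\,T_{i_1}.
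\]
This path avoids $(t_{h_1},i_1)$, which is essential for $(p_{i_1},q_{i_1})$. This is the desired contradiction.
\end{proof}

\subsection{Min-Plus Representations}
\label{sec:minplus}
\begin{proof}[Proof of Theorem~\ref{thm:compress}(1)]
We find numbers $S_r$ and $C_r$ such that, for every $r$-factored representation $\mu$ of dimension $n$ and every word $w$, there is $w'$ with $\size{w'}\le S_r$ and $\mu(w')\approx_{C_r}\mu(w)$. Every representation is $n$-factored, so the case $r=n$ suffices. For $r=0$, all nonempty words have the same matrix, and we take $S_0=C_0=1$.

Let $r\ge1$, and take $K$ from Lemma~\ref{lem:sep} and $L$ from Lemma~\ref{lem:drop}. Write $w=v_1\cdots v_mz$, where each $v_j$ is the shortest nonempty prefix of the remaining word that is not separated, and $z$ is separated or empty. Each $v_j$ is a separated word followed by one letter. By Lemma~\ref{lem:sep}, each of these factors can be replaced by a cactus of size at most $K+1$, at the loss of a factor $K$.

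Regroup $w$ as $g_1\cdots g_kg_0$, where each of $g_1,\ldots,g_k$ consists of $L$ consecutive words $v_j$, and $g_0$ consists of fewer than $L$ of them followed by $z$. We obtain words $g_j'$ with $\size{g_j'}\le L(K+1)$ and $\mu(g_j')\approx_K\mu(g_j)$.

By Lemma~\ref{lem:drop}, there is an $(r-1)$-factored representation $\widetilde\mu$ over the alphabet $[k]$ with $\widetilde\mu(j)\approx_{4r}\mu(g_j)$. The induction hypothesis, applied to the word $1\,2\cdots k$, gives $u\in[k]^*$ with $\size u\le S_{r-1}$. Let $\varphi$ be the morphism $j\mapsto g_j'$. Then
\[
\mu(\varphi(u))\approx_{4rK}\widetilde\mu(u)\approx_{C_{r-1}}\widetilde\mu(1\,2\cdots k)\approx_{4r}\mu(g_1\cdots g_k).
\]
So $w'=\varphi(u)g_0'$ works, with
\[
S_r=L(K+1)(S_{r-1}+1)\qquad\text{and}\qquad C_r=16r^2K\,C_{r-1}.
\]
After $n$ steps both numbers are still $2^{\poly(n)}$.
\end{proof}

\subsection{Adding a Max-Plus Representation}
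\label{sec:maxplus}
The \emph{support} of a max-plus matrix is the set of positions of its finite entries, viewed as a Boolean matrix. Taking supports is a morphism. Products with a constant idempotent support are easy to estimate; estimates of this kind also underlie~\cite{CDZ14,DPT25}.

\begin{lemma}
\label{lem:idem}
Let $m\ge1$, and let $A_0,\ldots,A_{m+1}$ be $n\times n$ max-plus matrices with the same idempotent support $e$. For $(i,j)\in e$, put
\[
z_{ij}=\begin{cases}\sum_{t=1}^mA_t(i,j)&\text{if }(j,i)\in e,\\[2pt]\max_{t\in[m]}A_t(i,j)&\text{otherwise.}\end{cases}
\]
For $(p,q)\in e$, let $M$ be the maximum of the numbers $A_0(p,i)$ and $A_{m+1}(i,q)$ with $(p,i),(i,q)\in e$, and of the numbers $z_{ij}$ with $(p,i),(i,j),(j,q)\in e$. Then $(A_0\cdots A_{m+1})(p,q)\approx_{n^2+2}M$.
\end{lemma}
\begin{proof}
Every nonempty product of these matrices has support $e$. Consider a path of finite weight from $p$ to $q$. Its first and last edges weigh at most $M$ each. If it uses $(i,j)$ at a position in $[m]$, then $(p,i),(j,q)\in e$, and if it does so twice, then $(j,i)\in e$. So all such uses together weigh at most $z_{ij}\le M$. This gives the upper bound.

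Conversely, each single matrix entry that contributes to the definition of $M$ lies on a path of finite weight from $p$ to $q$. If $z_{ij}$ is a sum, then the even or the odd positions carry at least half of it. Some path uses $(i,j)$ at all those positions and $(j,i)$ between them. Weights are nonnegative, so the product has entry at least $M/2$.
\end{proof}

We use Simon's theorem~\cite{Sim90b} in the following form. Let $h$ be a morphism from $\Sigma^+$ to a finite semigroup $\mathcal S$. Every nonempty word is the sequence of leaves of an ordered tree of height at most $9|\mathcal S|$ such that, at each node with three or more children, $h$ maps the words of all the children to the same idempotent.

\begin{proof}[Proof of Theorem~\ref{thm:compress}(2)]
Assume that $w$ is nonempty, and take such a tree for the support of $\eta$. Its height is at most $9\cdot2^{n^2}$. We replace the words at its nodes from the leaves upwards. It suffices to show that each level multiplies the size and the approximation factor by at most $2^{\poly(n)}$.

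Suppose that the children of a node have been replaced. This does not change their supports. If there are at most two, we concatenate the replacements. Otherwise call the replacements $w_0,\ldots,w_{m+1}$, let $e$ be their common idempotent support, and put $A_t=\eta(w_t)$. Define a min-plus representation over the alphabet $[m]$ by sending $t$ to the block-diagonal matrix with the following blocks:
\begin{itemize}
\item the matrix $\mu(w_t)$ and the number $1$;
\item for each $(i,j)\in e$ with $(j,i)\in e$, the number $A_t(i,j)$;
\item for each other $(i,j)\in e$, the number $1$ if $A_t(i,j)=z_{ij}$, and $0$ otherwise.
\end{itemize}
Its dimension is at most $n^2+n+1$. Apply part (1) to the word $1\,2\cdots m$, obtaining a word $u$ and a bound $K=2^{\poly(n)}$. By the choice of blocks, $u$ is nonempty, each sum $z_{ij}$ is preserved up to the factor $K$, and each maximum $z_{ij}$ is preserved exactly.

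Let $\varphi$ be the morphism $t\mapsto w_t$, and replace the word at the node by $w_0\varphi(u)w_{m+1}$. Compared with $w_0\cdots w_{m+1}$, this loses a factor $K$ in $\mu$. By Lemma~\ref{lem:idem}, it loses a factor $K(n^2+2)^2$ in $\eta$. Its size is at most $(K+2)\max_t\size{w_t}$.
\end{proof}

\section{From Cacti to Cones}
\label{sec:cones}
Fix $\mu$ and $\eta$ of dimension at most $n$, and let $\omega=3n\cdot n!$. We recall the standard fact that the $(n\cdot n!)$-th power of a Boolean matrix of dimension at most $n$ is idempotent.

A \emph{shape} is a cactus in which no power is applied directly to a power, and each exponent is either a constant $c<\omega$ or a formal sum $c+\omega k$ with $0\le c<\omega$. Here $k$ is a variable ranging over the positive integers, and different exponents use different variables. We also count $\epsilon$ as a shape. There are finitely many shapes of each size, up to renaming variables, and every word $w$ is an instance of a shape of size $\size w$.

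A \emph{formula} is either one of the constants $0,\infty,-\infty$, or an expression built from $1$ by $\min$, $\max$ and multiplication by a variable. Formulas of the second kind take finite values that are at least $1$. So, after simplifying constants, formulas are closed under these three operations.

\begin{lemma}[Evaluating a Shape]
\label{lem:shape}
For every shape $t$ with variables $\bar k$, each entry of $\mu(t(\bar k))$ and of $\eta(t(\bar k))$ is $\approx_C$ to a formula in $\bar k$, with $C$ independent of $\bar k$. The formulas can be computed as a circuit with $\poly(n)$ gates per node of $t$.
\end{lemma}
\begin{proof}
We use induction on $t$. For a letter, replace each positive finite weight by $1$. For a concatenation, use $x+y\approx_2\max\{x,y\}$, except that a sum with $-\infty$ is $-\infty$. Constant powers are handled by repeated squaring. It remains to treat $s^{\omega k}$, given formulas for the shape $s$.

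For $\eta$, let $E$ be the matrix of formulas for $s^{\omega/3}$. Its support is idempotent and does not depend on the variables. Apply Lemma~\ref{lem:idem} to $3k$ copies of $E$, and note that $3k-2\approx_3k$.

For $\mu$, raise the matrix of formulas for $s$ to the power $\omega$ in the $(\min,\max)$ semiring, and call the result $E$. Then $\mu(s^{\omega})$ is within a constant factor of $E$, so $\mu(s^{\omega k})$ is within the same factor of the min-plus power $E^k$. Fix values for the variables. For every threshold $\theta$, recording which entries are at most $\theta$ turns $(\min,\max)$ products into Boolean products. Hence $E$ is idempotent in the $(\min,\max)$ semiring. In particular, $E(p,q)$ is at most the heaviest edge of any nonempty path from $p$ to $q$ in $E$. We claim that
\[
E^k(p,q)\approx_{3n}\min_i\max\{E(p,i),\ k\,E(i,i),\ E(i,q)\},
\]
which completes the induction.

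For the upper bound on $E^k(p,q)$, use the path $p,i,\ldots,i,q$ if $k\ge2$, and idempotency if $k=1$. For the lower bound, let $W=E^k(p,q)$ be finite.

If $k\ge n$, an optimal path contains $\lfloor k/n\rfloor\ge k/(2n)$ disjoint segments of $n$ edges. One of them weighs at most $2nW/k$, and it repeats some state $i$. Then $kE(i,i)\le2nW$, and both $E(p,i)$ and $E(i,q)$ are at most $W$.

If $k<n$, note that $E(p,q)\le W$. By idempotency there is a path from $p$ to $q$ with $n$ edges, each of weight at most $W$. For a state $i$ repeated on it, all three terms are at most $nW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Combine the min-plus automata into one block-diagonal representation $\mu$, and the max-plus automata into one representation $\eta$. Take $K$ from Theorem~\ref{thm:compress}, and list the shapes of size at most $K$. For each shape $t$ and each $i$, Lemma~\ref{lem:shape} gives a formula within a constant factor of $f_i(t(\bar k))$. Discard the shapes for which one of these formulas is $\pm\infty$. Every instance of a remaining shape is accepted by all the automata.

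Let $t$ be a remaining shape, with $s$ variables. In its $d$ formulas, replace $1$ by $0$ and multiplication by $k_j$ by addition of a real variable $\lambda_j\ge0$. Leave the formula $0$ as it is. This defines a Lipschitz map $F_t:\R_{\ge0}^s\to\R_{\ge0}^d$ with
\begin{equation}
\label{eq:log}
\Log(t(\bar k))=F_t(\log k_1,\ldots,\log k_s)+O(1).
\end{equation}
Choose, at every $\min$ and $\max$ gate, the argument that attains the result. The points $\bar\lambda$ consistent with this choice form a rational cone, on which $F_t$ is linear with integer coefficients. These cones cover $\R_{\ge0}^s$. Hence $P=\bigcup_tF_t(\R_{\ge0}^s)$ is a computable finite union of rational cones.

If $w$ is accepted by all the automata, Theorem~\ref{thm:compress} gives an instance $w'$ of a remaining shape with $f_i(w')\approx_Kf_i(w)$ for all $i$. By \eqref{eq:log}, the vector $\Log(w)$ is at bounded distance from $P$. Conversely, given a point $F_t(\bar\lambda)$, put $k_j=\lceil2^{\lambda_j}\rceil$. Then $|\log k_j-\lambda_j|\le1$, so this point is at bounded distance from $\Log(t(\bar k))$.
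\end{proof}

\section{The Growth Exponent is Rational and Computable}
\label{sec:final}
We first give two general consequences of Theorem~\ref{thm:range}. In both, each function is computed by a min-plus or a max-plus automaton, and the two kinds may be mixed.

\begin{corollary}[Big-O Comparisons]
Let $\Phi$ and $\Psi$ be built from $1+f_1,\ldots,1+f_d$ by sums, products, $\min$, $\max$ and rational powers. It is decidable whether $\Phi/\Psi$ is bounded on the words accepted by all $d$ automata.
\end{corollary}
\begin{proof}
Replacing sums by maxima changes $\Phi$ and $\Psi$ by constant factors. After this change, $\log(\Phi(w)/\Psi(w))=h(\Log(w))$ for a Lipschitz, positively homogeneous, piecewise linear function $h$ with rational coefficients. By Theorem~\ref{thm:range}, this is bounded from above exactly when $h$ is bounded from above on $P$, that is, when $h\le0$ on $P$. This is a sentence of linear arithmetic.
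\end{proof}

\begin{corollary}[Relative Growth]
\label{cor:relative}
Suppose that the automata for $f$ and $g$ accept a common word, and let
\[
G(m)=\sup\{1+f(w)\mid w\text{ is accepted by both and }g(w)\le m\}.
\]
Either $G(m)=\infty$ for all large $m$, or $G(m)=\Theta(m^\alpha)$ for a rational $\alpha\ge0$. One can decide which case holds and compute $\alpha$.
\end{corollary}
\begin{proof}
Take $P\subseteq\R_{\ge0}^2$ for the pair $(f,g)$, and consider the generators $(x,y)$ of its cones. If one has $x>0$ and $y=0$, its multiples give words on which $g$ is bounded and $f$ is not. This is the first case.

Otherwise let $\alpha$ be the largest ratio $x/y$ among the nonzero generators, or $0$ if there are none. All points of $P$ satisfy $x\le\alpha y$. Therefore $1+f(w)=O((1+g(w))^\alpha)$, and $G(m)=O(m^\alpha)$.

The lower bound is clear for $\alpha=0$. If $\alpha>0$, then for large $m$ the set $P$ contains $(\log m-c)\cdot(\alpha,1)$, with $c$ as in Theorem~\ref{thm:range}. A word $w$ with $\Log(w)$ within distance $c$ of this point has $g(w)\le m$ and $1+f(w)=\Omega(m^\alpha)$.
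\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $\cA$ accepts no word, then $\alpha=0$. Otherwise apply Corollary~\ref{cor:relative} with $g(w)=|w|$, which a one-state distance automaton computes. Since $f(w)=O(|w|)$ on accepted words, the second case holds and $\alpha\le1$.

Only min-plus automata are involved, so the bound $K=2^{\poly(n)}$ of Theorem~\ref{thm:compress}(1) suffices in the construction of $P$. A shape, its circuit, and a choice of one argument at each gate can be stored in exponential space. For each of these in turn, maximize the first coordinate of $F_t$ over the corresponding cone, subject to the second coordinate being at most $1$. This is a linear program of exponential size. The largest optimum is $\alpha$.

The last claim of the theorem is proved in Appendix~\ref{apx:all}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAS} S.~Almagor, G.~Arbel and S.~Sheinvald. Determinization of min-plus weighted automata is decidable. In \emph{SODA}, 2026. arXiv:2503.23826.

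\bibitem{AASb} S.~Almagor, G.~Arbel and S.~Sheinvald. A complexity bound for determinisation of min-plus weighted automata. In \emph{LICS}, 2026. arXiv:2602.01221.

\bibitem{ABK22} S.~Almagor, U.~Boker and O.~Kupferman. What's decidable about weighted automata? \emph{Information and Computation}, 282:104651, 2022.

\bibitem{CD13} T.~Colcombet and L.~Daviaud. Approximate comparison of distance automata. In \emph{STACS}, 2013.

\bibitem{CDZ14} T.~Colcombet, L.~Daviaud and F.~Zuleger. Size-change abstraction and max-plus automata. In \emph{MFCS}, LNCS 8634, pages 208--219, 2014.

\bibitem{DPT25} L.~Daviaud, D.~Purser and M.~Tcheng. The big-O problem for max-plus automata is decidable (PSPACE-complete). \emph{Logical Methods in Computer Science}, 21(3):3:1--3:35, 2025.

\bibitem{GKW90} J.~Goldstine, C.~M.~R.~Kintala and D.~Wotschke. On measuring nondeterminism in regular languages. \emph{Information and Computation}, 86(2):179--194, 1990.

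\bibitem{GLW92} J.~Goldstine, H.~Leung and D.~Wotschke. On the relation between ambiguity and nondeterminism in finite automata. \emph{Information and Computation}, 100(2):261--270, 1992.

\bibitem{Has82} K.~Hashiguchi. Limitedness theorem on finite automata with distance functions. \emph{Journal of Computer and System Sciences}, 24(2):233--244, 1982.

\bibitem{Has90} K.~Hashiguchi. Improved limitedness theorems on finite automata with distance functions. \emph{Theoretical Computer Science}, 72:27--38, 1990.

\bibitem{IM18} Z.~Izhakian and G.~Merlet. Semigroup identities of tropical matrices through matrix ranks. arXiv preprint, 2018.

\bibitem{Kir05} D.~Kirsten. Distance desert automata and the star height problem. \emph{RAIRO Theoretical Informatics and Applications}, 39(3):455--509, 2005.

\bibitem{Kro94} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{International Journal of Algebra and Computation}, 4(3):405--425, 1994.

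\bibitem{Leu88} H.~Leung. On the topological structure of a finitely generated semigroup of matrices. \emph{Semigroup Forum}, 37:273--287, 1988.

\bibitem{Par66} R.~Parikh. On context-free languages. \emph{Journal of the ACM}, 13(4):570--581, 1966.

\bibitem{Shi18} Y.~Shitov. A semigroup identity for tropical $3\times3$ matrices. \emph{Ars Mathematica Contemporanea}, 14:15--23, 2018.

\bibitem{Sim88} I.~Simon. Recognizable sets with multiplicities in the tropical semiring. In \emph{MFCS}, LNCS 324, pages 107--120, 1988.

\bibitem{Sim90b} I.~Simon. Factorization forests of finite height. \emph{Theoretical Computer Science}, 72(1):65--94, 1990.

\bibitem{Sim90a} I.~Simon. The nondeterministic complexity of a finite automaton. In M.~Lothaire, editor, \emph{Mots}, pages 384--400. Herm\`es, 1990.

\bibitem{Sim94} I.~Simon. On semigroups of matrices over the tropical semiring. \emph{RAIRO Informatique Th\'eorique et Applications}, 28(3--4):277--294, 1994.
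\end{thebibliography}

\appendix
\section{Every Rational Exponent Occurs}
\label{apx:all}
Consider a finite automaton with one initial state. Give a transition weight $1$ if another transition has the same source and letter, and weight $0$ otherwise. The growth of the resulting distance automaton is the \emph{nondeterministic complexity} of the finite automaton. All automata in this appendix are weighted in this way.

\begin{theorem}
For every rational $\alpha\in[0,1]$, some finite automaton has nondeterministic complexity $\Theta(m^\alpha)$.
\end{theorem}
\begin{proof}
Deterministic automata give $\alpha=0$. For $\alpha>0$, call an automaton \emph{$\alpha$-good} if it accepts all words over its alphabet, has growth $\Theta(m^\alpha)$, and its alphabet has a letter $a$ such that prefixing $a$ never decreases the value. Two accepting states with all four transitions on $a$ form a $1$-good automaton.

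Let $\mathcal G$ be $\alpha$-good, with alphabet $\Sigma$ and function $g$. We build two automata over $\Sigma\cup\{\#\}$, where $\#$ is new. Write their inputs as $w=u_0\#u_1\cdots\#u_k$ with $u_i\in\Sigma^*$. Both accept all words and ignore $u_0$, so only their growth needs checking. Both have an accepting sink that loops on every letter.

\paragraph{From $\alpha$ to $\alpha/(1+\alpha)$.}
The initial state is accepting and loops on $\Sigma$. On $\#$ it either loops or moves to the initial state of $\mathcal G$. From the accepting states of $\mathcal G$, the letter $\#$ leads to the sink. The value of $w$ is
\[
f_1(w)=\min\Bigl\{k,\ \min_{1\le i\le k}\bigl(i+g(u_i)\bigr)\Bigr\}.
\]
If $f_1(w)\ge N$, then $k\ge N$ and $g(u_i)\ge N/2$ for $1\le i\le N/2$. Hence $|w|=\Omega(N^{1+1/\alpha})$. Conversely, choose $u$ of length $O(N^{1/\alpha})$ with $g(u)\ge N$. Then $f_1((\#u)^N)\ge N$. So this automaton is $\frac{\alpha}{1+\alpha}$-good. Iterating this step alone gives Simon's exponents $1/p$.

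\paragraph{From $\alpha$ to $1/(2-\alpha)$.}
The initial state is accepting and loops on $\Sigma$. On $\#$ it enters one of three components:
\begin{itemize}
\item a copy of $\mathcal G$, in which $\#$ leads from each accepting state back to the initial state of $\mathcal G$;
\item a \emph{meter}, which has two accepting states with all transitions on $\Sigma$ between them, and from which $\#$ leads to the sink;
\item a rejecting state that loops on $\Sigma$, and on $\#$ either loops or enters the meter.
\end{itemize}
The value of $w$ is $0$ if $k=0$, and otherwise it is
\[
f_2(w)=\min\Bigl\{1+\sum_{i=1}^kg(u_i),\ \min_{1\le i\le k}\bigl(i+|u_i|\bigr)\Bigr\}.
\]
Suppose that $f_2(w)\ge N\ge2$. Then $|u_i|\ge N/2$ for $1\le i\le\min\{k,N/2\}$. If $k>N/2$, this gives $|w|=\Omega(N^2)$. Otherwise, for every $i\in[k]$,
\[
g(u_i)=O(|u_i|^\alpha)=O(|u_i|\,N^{\alpha-1}),
\]
and summing gives $N-1=O(|w|\,N^{\alpha-1})$. In both cases $|w|=\Omega(N^{2-\alpha})$.

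Conversely, by prefixing $a$'s we find a word $u$ of length exactly $N$ with $g(u)=\Omega(N^\alpha)$. Then $f_2((\#u)^k)\ge N$ for some $k=O(N^{1-\alpha})$. So this automaton is $\frac1{2-\alpha}$-good.

\paragraph{Reaching every rational.}
Let $0<p/q<1$. If $p/q\le1/2$, it arises by the first construction from $\alpha=p/(q-p)$. Otherwise it arises by the second construction from $\alpha=(2p-q)/p$. In both cases $\alpha$ lies in $(0,1]$ and has a denominator smaller than $q$, so induction on $q$ completes the proof.
\end{proof}

\end{document}
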